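# Cutting at descents: a short proof that word equations are solvable in small space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeż proved that satisfiability of a word equation of length $n$ can be verified nondeterministically in $O(n\log n)$ bits and time $\mathrm{poly}(n)\log N$, where $N$ is the length of a shortest solution. We give a short, self-contained proof with one compression operation: cut the solution at its descents and make each monotone run a letter. Either the order of the alphabet or its reverse cuts at most half of the gaps, and monotone words can be compared by counting letters. A one-paragraph reduction then gives Jeż's later theorem that the problem is in nondeterministic linear space.

## 1. Introduction

A *word equation* is a pair $U=V$ of words over letters and variables, called its *sides*. A *system* $E$ is a finite list of equations. Its *size* $|E|$ is the total length of its sides. A substitution $\sigma$ assigns a possibly empty word of letters to each variable, and $\sigma(E)$ is the result of applying it to every side. It is a *solution* if $\sigma(U)=\sigma(V)$ for every equation. The *length* of the solution is $|\sigma(E)|$.

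**Theorem 1** (Jeż [7]). *There is a nondeterministic algorithm that accepts a system of size $n$ if and only if it is satisfiable. Every computation halts, stores only systems of size $O(n)$, and uses $O(n\log n)$ bits. If the system has a solution of length at most $N$, where $N\ge2$, then some computation accepts in time $\mathrm{poly}(n)\log N$.*

These are the bounds of the main theorem of [7], including that paper's improvement of the space from $O(n^2)$ to $O(n\log n)$.

### Previous work

Makanin [12] proved that satisfiability is decidable. Plandowski and Rytter [15] obtained nondeterministic time polynomial in $n$ and $\log N$, and Plandowski [14] obtained polynomial space.

The simplest previous proof that we know is Jeż's *recompression* [7]; see also the later exposition [9]. It alternates two operations, compression of pairs $ab$ and compression of blocks $a^k$. Ciobanu, Diekert and Elder [2] keep both operations, but implement the second with partial commutation instead of linear Diophantine equations.

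The best known space bound is linear in the bit length of the input, again due to Jeż [8]. Its proof adds Huffman coding, dependency intervals and a refined choice of compressions to the algorithm of [7].

### What is new

The bounds are known. The algorithm and the proofs are new, and they simplify the earlier ones as follows.

| Task | Recompression [7, 8] | This paper |
|---|---|---|
| Compress the solution | Two operations, each with its own procedure and lemma for removing crossing occurrences | One operation; repeated letters are not a special case |
| Shrink by a constant factor | Remove repetitions, then analyse a random partition of the alphabet | No gap is both an ascent and a descent |
| Check that a step is legal | Blocks with parametrised exponents, and their correspondence with actual blocks | A system of word equations, checked by counting letters |
| Reach linear space | A new encoding and a new analysis of the algorithm | Abbreviate short factors of the input once |

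Sections 2–4 contain the entire proof of Theorem 1 and use no external result. In particular, they assume no bound on the exponent of periodicity or on solutions of integer programs. Section 5 derives linear space and the doubly exponential bound on shortest solutions. We do not treat the further results of [7] on representing all solutions and on the exponent of periodicity.

**Borrowed ideas.** The overall plan is Jeż's: compress repeatedly, detach the ends of variables, guess which new letters are equal, verify the guess arithmetically, and shrink the equation and the solution in turn. Parsing a word by comparing adjacent letters is familiar from suffix sorting, where Ko and Aluru [10] also choose the rarer of two types of position. Lemma 4 is standard in substance. Small solutions are due to von zur Gathen and Sieveking [5], our pigeonhole proof is in the spirit of [4], and reading solutions digit by digit appears in [1, 7]. Corollary 6 uses the classical count of short phrases [11].

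### Conventions

Letters are positive integers, and the input symbols are numbered with $O(\log n)$ bits each. The ambient alphabet is irrelevant, because erasing the letters that do not occur in $E$ turns a solution into a solution. Equations $\varepsilon=\varepsilon$ are discarded. Logarithms are binary.

If variables must be nonempty, as in [7], first replace each $X$ by $a_XX$ for a guessed letter $a_X$. It suffices to guess among the letters of $E$, or to use one fixed letter if there are none.

A *gap* of a word is the place between two adjacent symbols. We write $\|E\|$ for the total number of gaps in the sides of $E$. Thus $|E|$ equals $\|E\|$ plus the number of nonempty sides.

An *order* $\preceq$ always means the usual order of the letters or its reverse. A *descent* is a gap between consecutive letters $a,b$ with $a\succ b$. Cutting a word of letters at all its descents divides it into nonempty *runs*. A solution $\sigma$ of $E$ is *sorted* if, for one of the two orders, $\sigma(E)$ has no descent.

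## 2. Splitting a system

A *split* of $E$ is a pair of systems $(E',M)$ obtained as follows.

1. **Replace.** For each variable $X$ choose one of the words $\varepsilon$, $X^-$, $X^-XX^+$, where $X^-$ and $X^+$ are new variables. Substitute this word for every occurrence of $X$.
2. **Cut.** Cut the sides at any set of gaps that includes all gaps next to old variables. Each old variable now stands alone. The other parts, which are words over letters and new variables, are called *pieces*.
3. **Label.** Label each piece with a positive integer not exceeding the number of pieces. Labels may repeat.

The system $E'$ is obtained by replacing each piece by its label, regarded as a letter. The system $M$ has a new variable $Z_c$ for each label $c$, and an equation $Z_c=p$ for each piece $p$ labelled $c$. So $M$ says that equally labelled pieces are equal.

The system $E'$ has no more variable occurrences and no more nonempty sides than $E$. The pieces have total length at most $2|E|$, so $|M|\le4|E|$.

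**Lemma 2.** *If $(E',M)$ is a split of $E$, and $E'$ and $M$ are both satisfiable, then $E$ is satisfiable.*

*Proof.* Let $\sigma'$ solve $E'$ and let $\tau$ solve $M$. Define a morphism $h$ by $h(c)=\tau(Z_c)$ for labels $c$, and $h(c)=\varepsilon$ for other letters. According to the replacement chosen for $X$, let $\sigma(X)$ be
$$\varepsilon,\qquad \tau(X^-),\qquad\text{or}\qquad \tau(X^-)\,h(\sigma'(X))\,\tau(X^+).$$
A piece $p$ labelled $c$ satisfies $\tau(p)=h(c)$. Hence, for each side $W$ of $E$ and the corresponding side $W'$ of $E'$,
$$\sigma(W)=h(\sigma'(W')).\tag{1}$$
Therefore $\sigma$ solves $E$. ∎

**Lemma 3.** *Let $E$ have at most $n$ variable occurrences, and let $\sigma$ solve $E$. Choose either of the following two goals:*

* (a) $\ \|E'\|\le\|E\|+2n\ $ and $\ \|\sigma'(E')\|\le\frac12\|\sigma(E)\|$;
* (b) $\ \|E'\|\le\frac12\|E\|+2n\ $ and $\ \|\sigma'(E')\|\le\|\sigma(E)\|$.

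*Then there are a split $(E',M)$ and a solution $\sigma'$ of $E'$ such that the chosen goal holds and $M$ has a sorted solution.*

*Proof.* First replace by $\varepsilon$ the variables with $\sigma(X)=\varepsilon$. This leaves $\sigma(E)$ unchanged and does not increase $\|E\|$. Every gap of $E$ now corresponds to a gap of $\sigma(E)$.

Fix an order, to be chosen at the end. Let $D$ be the number of descents of $\sigma(E)$, and let $d$ be the number of those that lie at gaps of $E$.

*Replace.* Let $r_1,\dots,r_k$ be the runs of $\sigma(X)$. If $k=1$, replace $X$ by $X^-$ and put $\tau(X^-)=r_1$. If $k\ge2$, replace $X$ by $X^-XX^+$ and put $\tau(X^-)=r_1$ and $\tau(X^+)=r_k$. The remaining $X$ stands for the possibly empty word $r_2\cdots r_{k-1}$.

*Cut.* Cut next to each old variable, and at the $d$ gaps of $E$ that are descents.

Whether a gap is a descent depends only on its two letters. So, for a side $W$, the descents of $\sigma(W)$ are those at gaps of $W$ together with those of the words $\sigma(X)$. Every cut lies at a descent, and no piece contains a descent when evaluated by $\tau$. Consequently we obtain the runs of $\sigma(W)$, from left to right, by reading one run $\tau(p)$ for each piece $p$, and the runs $r_2,\dots,r_{k-1}$ for each old variable.

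*Label.* Give the distinct words $r$ that occur as runs of $\sigma(E)$ distinct numbers $\langle r\rangle=1,2,\dots$, starting with the values of pieces. Label each piece $p$ by $\langle\tau(p)\rangle$.

Putting $\tau(Z_{\langle r\rangle})=r$ makes $\tau$ a sorted solution of $M$. For each remaining old variable put
$$\sigma'(X)=\langle r_2\rangle\cdots\langle r_{k-1}\rangle .$$
Then $\sigma'(W')$ is the sequence of the numbers of the runs of $\sigma(W)$. This sequence depends only on the word $\sigma(W)$, so $\sigma'$ solves $E'$.

The gaps of $E'$ are the cuts, and the gaps of $\sigma'(E')$ are the descents of $\sigma(E)$. Thus
$$\|E'\|\le d+2n,\qquad \|\sigma'(E')\|=D .$$
For both orders, $d\le\|E\|$ and $D\le\|\sigma(E)\|$. No gap is a descent for both orders. Hence some order has $D\le\frac12\|\sigma(E)\|$, which gives (a), and some order has $d\le\frac12\|E\|$, which gives (b). ∎

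**Example.** The equation $1X3=YY$ has the following solution, with descents marked:
$$\sigma(X)=12\,|\,13\,|\,112\,|\,1,\qquad \sigma(Y)=112\,|\,13 .$$
Replacing and cutting gives
$$1X^-\,|\,X\,|\,X^+3\;=\;Y^-\,|\,Y\,|\,Y^+\,|\,Y^-\,|\,Y\,|\,Y^+ .$$
Write $e=\langle112\rangle$ and $f=\langle13\rangle$. Then $E'$ is $eXf=eYfeYf$, solved by $\sigma'(X)=fe$ and $\sigma'(Y)=\varepsilon$. The system $M$ says $Z_e=1X^-=Y^-$ and $Z_f=X^+3=Y^+$.

## 3. Sorted solutions

A word without descents is determined by how often each letter occurs in it. Sorted solutions therefore require only linear equations over $\mathbb N=\{0,1,\dots\}$.

**Lemma 4.** *Let $Ax=b$ be an integer system with at most $s$ rows and at most $s$ columns. Put $s_i=|b_i|+\sum_j|A_{ij}|$, and suppose that $\sum_i s_i\le s$. If the system has a solution over $\mathbb N$, it has one with all entries below $3^s$. Solvability over $\mathbb N$ can be verified nondeterministically in $O(s\log s)$ bits and $\mathrm{poly}(s)$ time.*

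*Proof.* Let $x$ be a solution with the least sum of entries. For $t\in[0,1]$ let $y=\lfloor tx\rfloor$, rounding each coordinate. We have $Ay=tb-A(tx-y)$, and the entries of $tx-y$ lie in $[0,1)$. Hence
$$|(Ay)_i|\le s_i\quad\text{for every }i.\tag{2}$$
So $Ay$ takes at most $\prod_i(2s_i+1)\le3^s$ values.

As $t$ grows, the vectors $y$ form an increasing chain from $0$ to $x$. If two distinct members $y\le y'$ had $Ay=Ay'$, then $x-(y'-y)$ would be a smaller solution. The chain therefore has at most $3^s$ members. Its $j$th coordinate takes all the values $0,\dots,x_j$, so $x_j<3^s\le 2^{2s}$.

The verifier starts with $z=0$ and repeats the following $2s$ times: guess a $0/1$ vector $u$, set $z\leftarrow2z+Au$, and reject if some $|z_i|>s$. It accepts if finally $z=b$.

At all times $z=Ay$ for some vector $y$ over $\mathbb N$, so acceptance implies solvability. Conversely, guess the binary digits of $x$, most significant first. Then $y$ runs through the vectors $\lfloor x/2^k\rfloor$ for $k=2s-1,\dots,0$, and by (2) the verifier accepts. Storing $z$, $u$, $b$ and the nonzero entries of $A$ takes $O(s\log s)$ bits. ∎

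**Lemma 5.** *There is a nondeterministic procedure* TEST *that accepts only satisfiable systems and can accept every system with a sorted solution. On a system of size at most $s$, with $O(\log s)$ bits per symbol, it uses $O(s\log s)$ bits and $\mathrm{poly}(s)$ time.*

*Proof.* Write $|W|_\alpha$ for the number of occurrences of the symbol $\alpha$ in $W$. On input $M$, the procedure does the following.

1. Guess an order, and erase a guessed set of variables. For each remaining variable $X$, guess letters $\mathrm{lo}(X)\preceq\mathrm{hi}(X)$ occurring in $M$. For a letter $a$ put $\mathrm{lo}(a)=\mathrm{hi}(a)=a$.
2. Check that $\mathrm{hi}(\alpha)\preceq\mathrm{lo}(\beta)$ for all consecutive symbols $\alpha,\beta$ of a side.
3. For each letter $a$ of $M$ in turn, verify that there are numbers $x_{X,a}\in\mathbb N$, fixed to zero unless $\mathrm{lo}(X)\preceq a\preceq\mathrm{hi}(X)$, such that every equation $U=V$ satisfies
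$$|U|_a+\sum_X|U|_X\,x_{X,a}\;=\;|V|_a+\sum_X|V|_X\,x_{X,a}.$$

Lemma 4 applies in step 3, since the row for $U=V$ has $s_i\le|U|+|V|$. Different letters have disjoint sets of unknowns, so the space is reused. This gives the resource bounds.

Suppose that all checks succeed. Give erased variables the empty value. For the others, let $\tau(X)$ be the word without descents that has $x_{X,a}$ copies of each letter $a$. By step 2, $\tau(M)$ has no descent. By step 3, $\tau(U)$ and $\tau(V)$ have the same letter counts. Hence $\tau(U)=\tau(V)$.

Conversely, take a sorted solution and erase from it the letters not occurring in $M$. It remains a sorted solution. Guess its order, its empty variables, and the first and last letters of its other values. Then step 2 succeeds, and its letter counts satisfy step 3. ∎

## 4. Proof of Theorem 1

Let the input $E$ have size $n$. The algorithm is:

> Repeat a guessed number of times:
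> * guess a split $(E',M)$ of $E$ with $\|E'\|\le8n$;
> * run TEST on $M$;
> * replace $E$ by $E'$.
>
> Finally run TEST on $E$. Accept if all the tests accepted.

**Soundness.** In an accepting computation, the last $E$ and all the systems $M$ are satisfiable. Applying Lemma 2 backwards shows that the input is satisfiable.

**Completeness.** Let $\sigma$ be a solution of length at most $N$. Choose the splits by Lemma 3, alternating goals (a) and (b), and replace $\sigma$ by $\sigma'$ each time. Every $M$ has a sorted solution, so its test can accept.

Initially $\|E\|\le6n$. From this bound, a round of type (a) gives $\|E\|\le8n$, and the next round of type (b) restores $\|E\|\le4n+2n=6n$. So all these splits are allowed.

Each pair of rounds at least halves $\|\sigma(E)\|$, which is initially less than $N$. After $2\lceil\log N\rceil$ rounds, $\sigma(E)$ has no gaps. Then $\sigma$ is sorted, and the final test can accept.

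**Space and time.** The current system has at most $n$ nonempty sides and at most $8n$ gaps. Thus $|E|\le9n$ and $|M|\le36n$, and every symbol needs $O(\log n)$ bits. By Lemma 5, each round and the final test take $O(n\log n)$ bits and $\mathrm{poly}(n)$ time. The accepting computation above therefore takes time $\mathrm{poly}(n)\log N$.

**Halting.** There are at most $R=2^{O(n\log n)}$ possible current systems. If one occurs twice in an accepting computation, the rounds in between can be omitted. We may therefore limit the number of rounds to $R$, using a counter of $O(n\log n)$ bits. ∎

## 5. Two consequences

For the first consequence we measure the input in bits. Each symbol has a nonempty binary name, the same at all its occurrences, and different symbols have different names. Names may have different lengths, as in a Huffman code. As usual, we assume that the input can be parsed into letters and variables in linear space and polynomial time.

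**Corollary 6** (Jeż [8]). *Satisfiability of a word equation written with $m$ bits can be decided in nondeterministic space $O(m)$. If there is a solution of length at most $N$, where $N\ge2$, the same algorithm can accept in time $\mathrm{poly}(m)\log N$.*

*Proof.* Assume $m\ge2$ and put $t=\lceil\frac14\log m\rceil$. The *weight* of a word is the total length of the names of its symbols. Reading from the left, factor each side as
$$u_1\alpha_1\,u_2\alpha_2\cdots u_k\alpha_k\,u_{k+1},$$
where each $\alpha_i$ is a symbol, each $u_i$ is a possibly empty word of weight less than $t$, and each $u_i\alpha_i$ has weight at least $t$. The two sides together contain at most $m/t$ of the $\alpha_i$.

For each distinct word $u$ among the $u_i$, introduce a variable $Y_u$ and one equation $Y_u=u$. In the original equation, replace each $u_i$ by $Y_{u_i}$. The new system is satisfiable exactly when the original equation is, and the length of a shortest solution at most triples.

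A word of weight $j$ is determined by $j$ bits and their division into names, so there are at most $4^j$ such words. Hence there are at most $4^t\le4\sqrt m$ new equations, each of size at most $t$. The new system has size
$$n\le 2m/t+2+4t\sqrt m=O(m/\log m).$$
By repeatedly scanning the input, we can construct it and number its symbols consecutively in $O(m)$ bits and polynomial time. Now apply Theorem 1, noting that $n\log n=O(m)$. ∎

This includes the linear-space theorem of [7] for a fixed number of variables.

**Corollary 7** (Plandowski [13]; see also [7]). *A satisfiable system of size $n$ has a solution of at most doubly exponential length. More precisely, the length $2^{2^{O(n\log n)}}$ suffices.*

*Proof.* Put $s=36n$ and $K=s3^s$. By Lemma 4 and the proof of Lemma 5, a system of size at most $s$ accepted by TEST has a solution whose values all have length at most $K$.

Take an accepting computation with at most $R$ rounds. Its last system has a solution of length at most $sK$. By (1), each backward application of Lemma 2 multiplies the length by at most $K$. So the input has a solution of length at most $sK^{R+1}=2^{2^{O(n\log n)}}$. ∎

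Recompression also extends to rational constraints and free groups [3]. We make no claim about those extensions here.
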